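\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathrm{D}}

\begin{document}

\title{A short proof of the classification of finite group automorphisms with a large cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bors classified the pairs $(G,\alpha)$ in which $G$ is a finite group and $\alpha$ is an automorphism with a cycle of length at least $\frac12|G|$. We give a short, self-contained proof of the whole classification, including the boundary case. One identity and one count show that either the cycle is the complement of an abelian subgroup of index $2$, or $G$ is abelian, in which case the cycle is the unit group of a commutative ring. A single lemma on affine maps then serves for both cases. The proof uses neither the Liebeck--MacHale structure theorem nor a computer.
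\end{abstract}

\section{Introduction}

\subsection{Background, definitions and the main results}

An automorphism that treats many elements of a finite group alike restricts the structure of the group. The classical example goes back to Miller \cite{Mil29}: if more than three quarters of the elements are inverted, the group is abelian. Liebeck and MacHale \cite{LM72} determined the groups in which more than half of the elements can be inverted. Bors \cite{Bor14} asked instead that at least half of the elements lie on one cycle, and found all automorphisms with this property.

His proof goes through the three types of groups in the Liebeck--MacHale theorem. It treats abelian groups by means of rational canonical forms, the Hillar--Rhea matrix description of automorphisms \cite{HR07} and theorems of Horo\v{s}evski\u{\i} \cite{Hor74}, and it settles several small groups with GAP. The later papers \cite{Bor15,Bor20} use the results of \cite{Bor14} as input, and we know of no other proof. The one given here needs only basic facts on finite groups, finite fields and finite commutative rings.

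\begin{definition}
A \textbf{pair} $(G,\alpha)$ is a finite group with an automorphism (a ``periodic FDG'' in \cite{Bor14}). Isomorphisms of pairs are group isomorphisms intertwining the automorphisms, and products are formed componentwise. We write $\Lambda(\alpha)$ for the largest cycle length of $\alpha$, and put $\lambda(\alpha)=\Lambda(\alpha)/|G|$ and $\lambda(G)=\max_{\alpha\in\Aut(G)}\lambda(\alpha)$. The pair is \textbf{$\lambda$-maximal} if $\lambda(\alpha)=\lambda(G)$.
\end{definition}

For a finite commutative ring $R$ and a unit $u$, let $(R,u)$ denote the additive group of $R$ with multiplication by $u$. Its $\Lambda$-value is the order of $u$, attained on the cycle of $1$. Put $\M(n,g)=(\Z/n\Z,g)$ and $\V(P)=(\F_p[X]/(P),X)$. The automorphism of $\V(P)$ is given by the companion matrix of $P$.

\begin{definition}\label{basicDef}
The \textbf{basic pairs} are the following, where $p$ is a prime.
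\begin{center}\upshape
\begin{tabular}{lllll}
 & pair & conditions & $\Lambda$ & $\lambda$\\ \hline
(B1) & $\V(P)$ & $P\in\F_p[X]$ primitive of degree $d$, $p^d>2$ & $p^d-1$ & $1-p^{-d}$\\
(B2) & $\M(p^e,g)$ & $p$ odd, $e\geq2$, $g$ a primitive root mod $p^e$ & $p^{e-1}(p-1)$ & $1-p^{-1}$\\
(B3) & $\V((X-g)^2)$ & $p$ odd, $g$ a generator of $\F_p^*$ & $p(p-1)$ & $1-p^{-1}$
\end{tabular}
\end{center}
\end{definition}

The last two columns are verified in Lemma \ref{localLem}. The classification consists of the next three theorems, which are Theorem 1.1.7, Corollary 1.1.8 and Theorem 1.1.9 of \cite{Bor14} with the lists regrouped.

\begin{theorem}\label{abelianTheo}
If $G$ is a finite group and $\lambda(G)>\frac12$, then $G$ is abelian.
\end{theorem}

\begin{theorem}\label{strictTheo}
A pair $(G,\alpha)$ has $\lambda(\alpha)>\frac12$ if and only if it is isomorphic to a (possibly empty) product of basic pairs whose $\Lambda$-values are pairwise coprime and whose $\lambda$-values have product greater than $\frac12$. In this case:
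\begin{enumerate}
\item The factors are unique up to order, and $\lambda(\alpha)$ is the product of their $\lambda$-values.
\item At most one factor has odd order. The others have orders $2^{d_1},\ldots,2^{d_k}$ with pairwise coprime $d_i\geq2$.
\item If no factor has odd order, the pair is $\lambda$-maximal exactly when $k\leq1$. A basic pair of odd order is $\lambda$-maximal exactly when it is not of type (B3). If $k\geq1$ and there is a factor of odd order, with group $G_p$, the pair is $\lambda$-maximal exactly when $\Lambda(\alpha)$ is the largest of the products $L\prod_j(2^{d'_j}-1)$ with pairwise coprime factors, where $L$ is the $\Lambda$-value of a basic pair on $G_p$, all $d'_j\geq2$, and $\sum_jd'_j=\sum_id_i$.
\end{enumerate}
\end{theorem}

Call $m\in\{0,\ldots,n-1\}$ \emph{admissible for $n$} if $m\equiv1$ modulo every prime divisor of $n$, and also modulo $4$ when $4\mid n$. For a finite abelian group $H$ and $c\in H$ with $c^2=1$, let
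\[\D(H,c)=\langle H,x\mid x^2=c,\ xhx^{-1}=h^{-1}\ (h\in H)\rangle.\]
This group has order $2|H|$. It is generalized dihedral if $c=1$ and generalized dicyclic otherwise.

\begin{theorem}\label{equalTheo}
Up to isomorphism, the pairs with $\lambda(\alpha)=\frac12$ are the following, where $m$ is admissible for $n$.
\begin{enumerate}
\item $\D(H,c)$ with $r\mapsto r^m$, $x\mapsto xr$. Here $H=\langle r\rangle$ has order $n\geq1$, and either $c=1$, or $n$ is even and $c=r^{n/2}$.
\item $\D(H,c)$ with $r_1\leftrightarrow r_2$, $r\mapsto r^m$, $x\mapsto xr_1r$. Here $H=\langle r_1,r_2\rangle\times\langle r\rangle\cong(\Z/2\Z)^2\times\Z/n\Z$ with $n\geq1$ odd, and $c\in\{1,r_1r_2\}$.
\item $\V(X^2+X+1)\times\M(3,2)$, on the group $(\Z/2\Z)^2\times\Z/3\Z$.
\end{enumerate}
No two of these pairs are isomorphic. All are $\lambda$-maximal except the two on $(\Z/2\Z)^2$ and $(\Z/2\Z)^3$.
\end{theorem}

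In the numbering of \cite[Theorem 1.1.9]{Bor14}, the first family gives points 1, 2, 4 for $n\leq2$ and points 7, 8 for $n\geq3$. The second gives points 3, 5 for $n=1$ and points 9, 10 for $n\geq3$. The last pair is point 6. Bors also applies the classification to the topology of the set of $\lambda$-values \cite[Theorem 1.1.10]{Bor14}; we do not revisit that application.

\subsection{Outline of the paper}

Section \ref{toolsSec} develops the tools, Section \ref{proofsSec} deduces the three theorems, and Section \ref{remarksSec} records two by-products. The ideas and their sources are as follows.

\begin{enumerate}
\item Let $S$ be the large cycle. We keep Bors's opening observation that a power of $\alpha$ inverts $S$ elementwise.

\item The new step is that for $x\in S$, the elements of $S\cap xS$ commute with each other. We obtain this by expanding one expression in two ways, as in the classical proof that addition in a ring with identity is commutative, or in the Eckmann--Hilton argument \cite{EH62}.

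\item A count of common neighbours in the Cayley graph of $S$, of the kind used for Mantel's theorem, shows that $G$ is abelian as soon as some product of two elements of $S$ lies in $S$. Otherwise $S$ is the complement of a subgroup $H$ of index $2$. This already proves Theorem \ref{abelianTheo}, with no information about the abelian case.

\item In the second case $\alpha$ induces, as in \cite{Bor14}, an affine map of $H$ with a single cycle. Such maps are known: see Hull and Dobell \cite{HD62} for cyclic groups, Jonah and Schreiber \cite{JS75} for general groups, and \cite[Subsection 2.6]{Bor14}. We include a short proof of what we need.

\item In the first case $S$ is the unit group of the ring $\Z[\alpha]$. Finite commutative rings with cyclic unit group were classified by Gilmer \cite{Gil63}. We derive the relevant part of his theorem from the same lemma on affine maps.
\end{enumerate}

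\subsection{Notation}

Rings have an identity, and $R^*$ is the unit group of $R$. A polynomial over $\F_p$ is \emph{primitive} of degree $d$ if it is the minimal polynomial of a generator of $\F_{p^d}^*$. We identify a cycle with its underlying set, and call a permutation a \emph{full cycle} if it has only one cycle.

\section{The tools for the proof}\label{toolsSec}

\subsection{Large orbits}\label{orbitSubsec}

In this subsection $G$ is a nontrivial finite group, $A\leq\Aut(G)$ is abelian, and $S$ is a \emph{large orbit} of $A$, meaning an orbit with $1\notin S$ and $|S|\geq\frac12|G|$. If $G\neq1$ and $\lambda(\alpha)\geq\frac12$, then $A=\langle\alpha\rangle$ has a large orbit of size $\Lambda(\alpha)$. (For $|G|=2$, take $G\setminus\{1\}$.)

\begin{lemma}\label{orbitLem}
The set $S$ generates $G$, and $|A|=|S|$. Some $\iota\in A$ inverts every element of $S$. In particular, $S=S^{-1}$ and $\iota^2=1$.
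\end{lemma}

\begin{proof}
The subgroup $\langle S\rangle$ contains $S\cup\{1\}$, which is more than half of $G$, so it equals $G$. As $A$ is abelian, an element of $A$ fixing one point of $S$ fixes all of them and is therefore trivial. Thus $|A|=|S|$. The subsets $S$ and $S^{-1}$ of $G\setminus\{1\}$ are too large to be disjoint, so $\iota(x)=x^{-1}$ for some $x\in S$ and $\iota\in A$. Applying the elements of $A$ to this equation gives $\iota(s)=s^{-1}$ for all $s\in S$.
\end{proof}

For $x\in S$ put
\[N(x)=S\cap xS,\qquad N[x]=\{x\}\cup N(x).\]
Since $S=S^{-1}$, the relation $y\in N(x)$ on $S$ is symmetric. Since $1\notin S$, we have $x\notin N(x)$. Since $A$ is transitive on $S$, the number $t=|N(x)|$ does not depend on $x$.

\begin{lemma}[``Commutation Lemma'']\label{commLem}
For each $x\in S$, any two elements of $N[x]$ commute.
\end{lemma}

\begin{proof}
Let $xu,xv\in N(x)$, so that $u,v,xu,xv\in S$. From $(xu)^{-1}=\iota(xu)=x^{-1}u^{-1}$ we see that $x$ commutes with $u$, and likewise with $v$. It remains to show that $uv=vu$.

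Choose $\beta,\gamma\in A$ with $\beta(x)=u$ and $\gamma(x)=xu$. Applying the elements of $A$ to the equation $\gamma(x)=x\beta(x)$ gives $\gamma(s)=s\beta(s)$ for all $s\in S$. We use this for $s=xv$ and $s=v$:
\[xv\cdot u\beta(v)=\gamma(xv)=\gamma(x)\gamma(v)=xu\cdot v\beta(v).\]
Cancelling $x$ and $\beta(v)$ leaves $vu=uv$.
\end{proof}

\begin{proposition}[``Dichotomy'']\label{dichProp}
(a) If $xy\in S$ for some $x,y\in S$, then $G$ is abelian.

(b) Otherwise $H=G\setminus S$ is an abelian subgroup of index $2$, and
\begin{equation}\label{iotaEq}
\iota(h)=xh^{-1}x^{-1}\qquad\text{for all }x\in S,\ h\in H.
\end{equation}
\end{proposition}

\begin{proof}
For (a): Put $z=(xy)^{-1}\in S$. We have $|x^{-1}S\cap yS|=|S\cap xyS|=t$, and so
\[|x^{-1}S\cup yS|=2|S|-t\geq|G|-t.\]
Let $w\in S$. The set $N[w]$ has $t+1$ elements, so one of them, say $s$, lies in $x^{-1}S\cup yS$. That is, $s\in N(x^{-1})$ or $s\in N(y)$. By symmetry, $N[s]$ contains $w$ and one of $x^{-1},y$. By Lemma \ref{commLem}, $w$ commutes with $x$ or with $y$.

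Since $xyz=yzx=zxy=1$, the same argument applies to $y,z$ and to $z,x$. Hence $w$ commutes with at least two of $x,y,z$, and therefore with all three. As $w\in S$ was arbitrary, $x$ is central. So is its orbit $S$, which generates $G$.

For (b): For every $x\in S$, the sets $S$ and $xS$ are disjoint. Thus $|S|=\frac12|G|$, and left multiplication by $x$ interchanges $S$ and $H$. As $S$ generates $G$, left multiplication defines a transitive action of $G$ on $\{H,S\}$. Because $1\in H$, the stabilizer of $H$ is $H$ itself, which is therefore a subgroup of index $2$. For $h\in H$ we get $\iota(h)=\iota(x^{-1})\iota(xh)=x(xh)^{-1}$, which is (\ref{iotaEq}). So inversion is an automorphism of $H$, and $H$ is abelian.
\end{proof}

\begin{lemma}[``Ring Lemma'']\label{ringLem}
Let $G$ be abelian, let $R$ be the commutative subring of $\operatorname{End}(G)$ generated by $A$, and let $x\in S$. Then $A=R^*$, and $\rho\mapsto\rho(x)$ is an isomorphism of $R$-modules $R\to G$ taking $R^*$ to $S$.
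\end{lemma}

\begin{proof}
The map takes $A$ to the generating set $S$, so it is onto. If $\rho(x)=0$, then $\rho$ annihilates $S$ by commutativity, so $\rho=0$. Finally, $A$ is a subgroup of $R^*$ with $|A|\geq\frac12|R|>\frac12|R^*|$.
\end{proof}

\subsection{Affine maps with a single cycle}

\begin{lemma}[``Full Cycle Lemma'']\label{cycleLem}
Let $H$ be a finite abelian group, written additively, and let $\beta\in\Aut(H)$ and $a\in H$. The map $f(h)=a+\beta(h)$ is a full cycle if and only if $(H,\beta,a)$ is isomorphic to one of the following, with $m$ admissible for $n$:

(1) $(\Z/n\Z,\ h\mapsto mh,\ 1)$;

(2) the product of such a triple, for odd $n$, with $(\F_2^2,\ (i,j)\mapsto(j,i),\ (1,0))$.
\end{lemma}

\begin{proof}
The map $f$ is a product of affine maps of the Sylow subgroups, and it is a full cycle exactly when each of these is. So let $H$ be a nontrivial $p$-group, with $|H:pH|=p^d$. Put $\sigma_k(X)=1+X+\cdots+X^{k-1}$, so that $f^k(h)=\sigma_k(\beta)a+\beta^k(h)$.

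Suppose that $f$ is a full cycle. It induces a full cycle on $H/K$ for each $\beta$-invariant subgroup $K$, whence
\begin{equation}\label{indexEq}
\sigma_k(\beta)a\in K\quad\Longleftrightarrow\quad|H:K|\text{ divides }k.
\end{equation}
Also $\beta^{|H|}=1$, so $\nu=\beta-1$ is nilpotent on the $d$-dimensional $\F_p$-space $H/pH$, and $\nu^dH\subseteq pH$. For $k=p^{d-1}$ we have $\sigma_k(X)\equiv(X-1)^{k-1}\pmod p$, and (\ref{indexEq}) gives $\nu^{k-1}a\notin pH$. Therefore $p^{d-1}\leq d$, which means that $d=1$ or $p=d=2$.

If $d=1$, then $a\notin pH$ generates $H$, and $\beta$ is multiplication by some $m\equiv1\pmod p$. If $4$ divides $|H|$, then $(1+m)a\notin4H$ by (\ref{indexEq}), so $m\equiv1\pmod4$. This is (1).

If $p=d=2$, consider the nilpotent ideal $I=(2,\nu)$ of $\Z[\beta]$ and put $K=I\cdot2H$. Since $\nu^2H\subseteq2H$,
\[\sigma_4(\beta)a=(4+6\nu+4\nu^2+\nu^3)a\in4H+2\nu H=K.\]
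By (\ref{indexEq}), $|H:K|\leq4=|H:2H|$. Hence $2H=I\cdot2H$, and nilpotency gives $2H=0$. Now $a$ and $a+\beta a$ are nonzero by (\ref{indexEq}), and $\beta^2=1+\nu^2=1$. So $a,\beta a$ is a basis whose members $\beta$ interchanges. This is (2).

Conversely, the map on $\F_2^2$ has the cycle $(0,0),(1,0),(1,1),(0,1)$. In the cyclic case we have $m\equiv1\pmod p$, and $m\equiv1\pmod4$ if $p=2$ (as $m=1$ for $n=2$). Then
\[\sigma_k(m)\equiv k\pmod p,\qquad\sigma_p(m^k)\equiv p+\tbinom p2(m^k-1)\equiv p\pmod{p^2}.\]
Since $\sigma_{kp}(m)=\sigma_k(m)\sigma_p(m^k)$, induction shows that $\sigma_k(m)$ and $k$ have the same $p$-part. Hence the cycle of $0$ has length $|H|$.
\end{proof}

\subsection{Rings with a cyclic unit group}

\begin{lemma}\label{localLem}
Up to isomorphism, the basic pairs are exactly the pairs $(R,u)$ where $R$ is a finite commutative local ring with residue field $\F_q\neq\F_2$ and $R^*=\langle u\rangle$. Such a pair has $\Lambda=|R^*|$ and $\lambda=1-1/q$.
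\end{lemma}

\begin{proof}
The last assertion is clear, and so is the fact that (B1) and (B2) have the stated form. In (B3) we have $X^k=g^k+kg^{k-1}(X-g)$, so $X$ has order $p(p-1)=|R^*|$.

Conversely, let $(R,u)$ be as stated, with maximal ideal $J$. If $J=0$, we obtain (B1). Otherwise $J/J^2$ is a nonzero $\F_q$-space, isomorphic as a group to the cyclic group $(1+J)/(1+J^2)$. So $q$ is a prime $p$, odd by hypothesis, and $R=\Z1+J$. If $1+a$ generates $1+J$, then $j\mapsto a+(1+a)j$ is a full cycle on $J$. By Lemma \ref{cycleLem}, the additive $p$-group $J$ is cyclic.

If the element $p1\in J$ generates this group, then $R=\Z1$, and we obtain (B2). If not, then $p1=pj$ for some $j\in J$, and $p1=0$ because $1-j$ is a unit. Thus $|J|=p$, $J^2=0$ and $R=\F_p\oplus J$. The generator $u$ of $R^*$ lies outside $\F_p$ and is congruent modulo $J$ to a generator $g$ of $\F_p^*$. Its minimal polynomial is therefore $(X-g)^2$, and we obtain (B3).
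\end{proof}

\begin{proposition}\label{productProp}
(1) If $\langle\alpha\rangle$ has a large orbit as in Proposition \ref{dichProp}(a), then $(G,\alpha)$ is isomorphic to a product of basic pairs with pairwise coprime $\Lambda$-values.

(2) For any product of basic pairs with pairwise coprime $\Lambda$-values, $\Lambda$ and $\lambda$ are the products of the values of the factors, and Theorem \ref{strictTheo}(2) holds.

(3) Such a product has $\lambda>\frac12$ unless both factors of the pair in Theorem \ref{equalTheo}(3) occur in it. It has $\lambda=\frac12$ exactly when it is that pair.
\end{proposition}

\begin{proof}
For (1): By Lemma \ref{ringLem}, $(G,\alpha)\cong(R,\alpha)$ with $R^*=\langle\alpha\rangle$. By hypothesis, some sum of two units is a unit, so $R$ has no quotient $\F_2$. Write $R$ as a product of local rings $R_i$. Since $\alpha$ generates $\prod_iR_i^*$, its components generate the groups $R_i^*$, and these have pairwise coprime orders. Now apply Lemma \ref{localLem}.

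For (2): The order of a tuple of units of pairwise coprime orders is the product of those orders. The rest holds because basic pairs of odd order have even $\Lambda$, and $\gcd(2^d-1,2^e-1)=2^{\gcd(d,e)}-1$.

For (3): Put $\mu=\prod_i(1-2^{-d_i})$. If no $d_i$ equals $2$, then $\mu>1-\sum_{d\geq3}2^{-d}=\frac34$, so $\lambda\geq\frac23\mu>\frac12$. If some $d_i$ equals $2$, then the others are odd, and
\[\mu>\tfrac34\left(1-2^{-3}-2^{-5}-\cdots\right)=\tfrac58.\]
Then $\lambda\geq\frac45\mu>\frac12$, unless there is a factor of odd order with $\lambda$-value $\frac23$. The $\Lambda$-value of such a factor is prime to $2^2-1$, so the factor is $\M(3,2)$. In that case $\lambda\leq\frac34\cdot\frac23=\frac12$, with equality exactly when there is no third factor.
\end{proof}

\section{Proofs of the main results}\label{proofsSec}

\subsection{Proof of Theorems \ref{abelianTheo} and \ref{strictTheo}}

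The trivial group corresponds to the empty product, so let $G\neq1$. A cycle of length greater than $\frac12|G|$ cannot be the complement of a subgroup of index $2$. Hence case (a) of Proposition \ref{dichProp} holds, and $G$ is abelian. This proves Theorem \ref{abelianTheo}.

Proposition \ref{productProp}(1,2) now gives the equivalence in Theorem \ref{strictTheo}, the value of $\lambda(\alpha)$, and point 2. For uniqueness, write the product as $(R,u)$. The powers of $u$ generate $R$ additively, so $R$ is the ring of endomorphisms generated by $\alpha$. Thus the pair determines the local factors of $R$ and the components of $u$ in them. These determine the entries of the table in Definition \ref{basicDef}.

For point 3, any automorphism of $G$ with a larger $\Lambda$-value again belongs to the list. So we need only compare $\Lambda(\alpha)$ with the $\Lambda$-values of the products in Proposition \ref{productProp}(2) on the same group. This is the stated criterion in the mixed case. The other two cases follow from $\prod_i(2^{d_i}-1)<2^{d_1+\cdots+d_k}-1$ for $k\geq2$, and from $p(p-1)<p^2-1$.\qed

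\subsection{Proof of Theorem \ref{equalTheo}}

\emph{The list is complete.} Let $\lambda(\alpha)=\frac12$, and let $S$ be a large orbit of $A=\langle\alpha\rangle$. In case (a) of Proposition \ref{dichProp}, Proposition \ref{productProp} gives the pair in point 3. In case (b), fix $x\in S$ and write $\alpha(x)=xa$ with $a\in H$. Then
\begin{equation}\label{cosetEq}
\alpha(xh)=x\cdot a\alpha(h)\qquad(h\in H),
\end{equation}
so $h\mapsto a\alpha(h)$ is a full cycle on $H$. By Lemma \ref{cycleLem}, the group $H$, the action of $\alpha$ on it, and the element $a$ are as in point 1 or 2.

We claim that $\iota$ is trivial on $H$. If $|A|=|H|$ is odd, then $\iota=1$. Otherwise $\alpha$ fixes an involution $z\in H$, namely $r^{n/2}$ or $r_1r_2$. Choose $\zeta\in A$ with $\zeta(x)=xz$. Applying the elements of $A$ gives $\zeta(s)=sz$ for all $s\in S$. Thus $\zeta$ has order $2$, and $\zeta(h)=\zeta(x)^{-1}\zeta(xh)=z^{-1}hz=h$ for $h\in H$. The cyclic group $A$ has only one involution, so $\iota\in\{1,\zeta\}$. This proves the claim.

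By (\ref{iotaEq}), $x$ inverts $H$ by conjugation. Hence all elements of $S=xH$ have the same square $c\in H$. Since $x^{-1}$ and $\alpha(x)$ lie in $S$, we get $c^{-1}=c=\alpha(c)$. These conditions leave exactly the listed values of $c$, and $G=\D(H,c)$.

\emph{All listed pairs occur.} Point 3 is covered by Proposition \ref{productProp}(3). In points 1 and 2, the given automorphism of $H$ fixes $c$, and the proposed image of $x$ inverts $H$ and has square $c$. So the assignments define an automorphism. By (\ref{cosetEq}) and Lemma \ref{cycleLem}, $xH$ is one of its cycles, and its $\lambda$-value is $\frac12$.

\emph{The pairs are distinct.} Only one listed pair has order $2$. For the others in points 1 and 2, $xH$ is the only cycle of length $\frac12|G|$, so the pair determines $H$. In turn $H$ determines the family and $n$. The action on $\langle r\rangle$, which is $H$ or its odd part, determines $m$. We have $c=1$ exactly when the elements outside $H$ are involutions. Finally, the abelian groups in points 1 and 2 are
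\[\Z/2\Z,\quad\Z/4\Z,\quad\Z/2\Z\times\Z/4\Z,\quad(\Z/2\Z)^2,\quad(\Z/2\Z)^3,\]
and the group in point 3 is not among them.

\emph{Maximality.} A listed pair fails to be $\lambda$-maximal exactly when its group occurs in Theorem \ref{strictTheo}. No nonabelian group does. Of the five groups just displayed, precisely the last two do. The only product of basic pairs on $(\Z/2\Z)^2\times\Z/3\Z$ is the one in point 3, so this group does not occur either.\qed

\section{Concluding remarks}\label{remarksSec}

\subsection{Abelian groups of automorphisms}

Subsection \ref{orbitSubsec} does not require $A$ to be cyclic, so it proves more than Theorem \ref{abelianTheo}: if an abelian group $A\leq\Aut(G)$ has an orbit of length greater than $\frac12|G|$, then $G$ is the additive group of a commutative ring and $A$ is its unit group, acting by multiplication. Some hypothesis on $A$ is necessary, since the six elements of order $4$ in the quaternion group form one orbit of its automorphism group.

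\subsection{The inequality in Theorem \ref{strictTheo}}

By Proposition \ref{productProp}(3), the condition that the $\lambda$-values of the factors have product greater than $\frac12$ almost always follows from coprimality. It can be replaced by the requirement that the basic pairs of orders $3$ and $4$ do not both occur.

\end{document}
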